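\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RG}{\mathrm R\Gamma}\newcommand{\op}{\mathrm{op}}\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Sh}{Sh}\DeclareMathOperator{\PS}{PS}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator*{\colim}{colim}

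\title{Perverse sheaves in arbitrary dimension as Milnor sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dyckerhoff, Kapranov and Soibelman identified perverse sheaves on a stratified Riemann surface with functors on a category of Milnor disks that obey gluing conditions. We prove such a theorem in every dimension. A perverse sheaf on a Whitney stratified complex analytic set is the same thing as a presheaf on a poset of Milnor balls which vanishes on trivial pairs and has short exact Mayer--Vietoris sequences. For real subanalytic stratified spaces and a general perversity $p$ we give a similar description on the larger poset of Milnor pairs. It is valid if and only if $-\dim S\le p(S)\le 0$ for every stratum $S$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\paragraph{Contents.}
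Dyckerhoff, Kapranov and Soibelman \cite{DKS} showed that a perverse sheaf on a Riemann surface is determined by its cohomology on Milnor disks, and they characterized the functors that arise in this way. This defines perverse sheaves on a curve within the theory of abelian categories, with no auxiliary choices. They suggested that a theory in higher dimension should imitate the topology of vanishing cycles, and left it for future work.

The present paper gives such a theory. The space may be singular and of any dimension, the strata may have any topology, and the coefficients lie in any Grothendieck abelian category $\cA$. We also treat general perversities, and determine those for which a description by Milnor pairs exists.

\paragraph{Details of the main result.}
Let $X$ be a closed analytic subset of a complex manifold, with a complex analytic Whitney stratification. We consider \emph{pairs} $K=(V,Z)$ of subanalytic subsets of $X$, with $V$ open and relatively compact and $Z\subset V$ compact. They are ordered by inclusion. A pair is \emph{trivial} if, on every stratum, $V$ is homotopy equivalent to arbitrarily small neighbourhoods of $Z$. A \emph{ball} is a set $A$ such that $(A,\{x\})$ is trivial for some point $x$.

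A \emph{Milnor ball} is a pair $(A,Z)$ in which $A$ is a ball and, for every stratum $S$ of complex dimension $m>0$,
\begin{enumerate}[label=(\roman*)]
\item $Z\cap S$ has real dimension less than $m$;
\item if $W$ is a regular neighbourhood of $Z$, then $H_i(A\cap S,W\cap S;L)=0$ for all $i<m$ and all local systems $L$ on $S$.
\end{enumerate}
The model is the spine of the Milnor fibre of an isolated critical point, which is both low-dimensional and highly connected. On a curve, a Milnor ball is a disk with at most one special point, together with a nonempty finite subset.

A \emph{Milnor sheaf} is a contravariant functor $M$ from the poset of Milnor balls to $\cA$ that vanishes on trivial pairs and for which
\[
0\longrightarrow M(K\cup K')\longrightarrow M(K)\oplus M(K')\longrightarrow M(K\cap K')\longrightarrow 0
\]
is exact whenever all four pairs are Milnor balls. Our main result, Theorem~\ref{thm:main}, says that $F\mapsto H^0(-;F)$ is an equivalence from perverse sheaves on $X$ to Milnor sheaves. The only morphisms in the indexing category are inclusions. Monodromy is a consequence of the two axioms.

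The theorem is proved for real subanalytic stratified spaces, and the perversity $p$ is any integer-valued function on the strata. With dimensions now real, it has three parts.
\begin{enumerate}[label=(\arabic*)]
\item The description by Milnor balls holds whenever $0\le -p(S)\le(\dim S+1)/2$ for all $S$. This range includes $p=0$, the case of constructible sheaves. After multiplying $X$ by a Euclidean space, it covers every perversity (Corollary~\ref{cor:stab}).
\item Milnor balls belong to the larger class of \emph{Milnor pairs}, defined by the analogue of (ii) for $(V,Z)$ and for the complementary pair $(X\setminus Z,X\setminus V)$. For the middle perversity the same two axioms describe perverse sheaves on this class. For compact $X$ the class is self-dual, and complementation induces Verdier duality.
\item If descent is imposed for finite families of Milnor pairs, the description holds exactly when $-\dim S\le p(S)\le0$ for all $S$. No monotonicity of $p$ is needed.
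\end{enumerate}

\paragraph{Method of proof: finite resolutions.}
As in \cite{DKS}, we first describe constructible sheaves with values in a stable $\infty$-category, and then pass to hearts by purity. A Kan extension describes constructible sheaves by pairs $(A,Z)$ satisfying (i) alone. The difficulty is to impose (ii).

We treat finitely many pairs at a time. For each of them we enlarge $Z$ in two disjoint ways so that (ii) holds, compatibly with all unions and intersections. The resulting Mayer--Vietoris square expresses the given pair through three better connected ones. A compactness argument (Proposition~\ref{prop:res}) shows that the choices made for different finite families never have to be compared. So no higher-dimensional version of the paracyclic category has to be computed.

\paragraph{The role of the middle perversity.}
Two polyhedra of dimension $m-1$ in an $n$-manifold can be made disjoint when $2m\le n+1$. Their complementary polyhedra, of dimension $n-m-1$, can be made disjoint when $2m\ge n-1$. Both hold exactly for the middle perversities, and this is why short exact sequences suffice in (2). In (3) we use longer \v Cech complexes instead. We do not know whether short exact sequences alone suffice in (3), or whether the upper bound in (1) can be raised to $\dim S$.

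\paragraph{Relation to previous work.}
The closest result is \cite[\S3.1]{DKS}, which treats real dimension two and the middle perversity. We take from it the notion of Milnor sheaf and the passage through stable coefficients. The use of relative cohomology to define perverse sheaves in any dimension goes back to MacPherson's Fary functors \cite{Mac}. These assign graded groups and connecting maps to pairs, whereas a Milnor sheaf assigns a single object.

Other descriptions in higher dimension proceed by gluing along strata \cite{MV}, by exit paths with values in categories \cite{Tr}, by quivers attached to a projective embedding \cite{GMV}, or by projective generators \cite{CW}. Triangulated spaces are treated in \cite{Po,Vy}, and pure skeleta are used in \cite{KaS}. Recently Dyckerhoff, Heine and Schneider \cite{DHS} studied $\CC^n$, stratified by a flag, by means of symmetric products.

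Condition (i) is an allowability condition as in intersection homology \cite{GM}. Enlarging a closed subset until the relative cohomology becomes pure, and resolving by several such subsets, are ideas of Beilinson \cite{Be} and Nori \cite{No}. Lemma~\ref{lem:basic} is a topological form of their basic lemma. The covers in Lemma~\ref{lem:cover} are modelled on those of Ostrand \cite{Os}.

\numberwithin{equation}{subsection}

\section{Perverse sheaves on stratified spaces}

\subsection{Perverse sheaves with values in abelian categories}

\paragraph{Stratified spaces.}
Throughout, $X$ is a closed subanalytic subset of a second countable real analytic manifold. \emph{Tame} means subanalytic in that manifold. We fix a partition $\cS=\{S_1,\dots,S_l\}$ of $X$ into nonempty tame \emph{strata}, not necessarily connected, such that:
\begin{itemize}
\item each $X_k=S_1\cup\dots\cup S_k$ is closed;
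\item each stratum $S$ is a topological manifold of pure dimension $n_S$;
\item each point of $S$ has an open neighbourhood homeomorphic, compatibly with the strata, to the product of $\RR^{n_S}$ with the open cone on a compact space. The cone point corresponds to $S$, and the base of the cone is partitioned by the later strata.
\end{itemize}
We write $j_S\colon S\to X$ for the inclusion. A \emph{perversity} is any function $p\colon\cS\to\ZZ$, and we put
\[
m_S=-p(S).
\]
The middle perversity in the complex case is $m_S=n_S/2$. A locally finite subanalytic Whitney stratification with a bounded perversity fits this framework: one groups together the strata having the same dimension and the same perversity.

\paragraph{Constructible sheaves.}
Let $\cD$ be a presentable stable $\infty$-category. We denote by $\Sh(X,\cS;\cD)$ the $\infty$-category of $\cD$-valued sheaves that are locally constant on each stratum. Sheaves on our spaces are hypersheaves. All functors between sheaves are derived.

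We use the following results of Porta and Teyssier \cite[Theorems 2 and 3]{PT}, which extend \cite[Appendix A]{HA}. On a conically stratified space with locally contractible strata, constructible $\cD$-valued hypersheaves are equivalent to functors from the exit path $\infty$-category to $\cD$, compatibly with pullback. A hypersheaf is constructible if and only if it inverts all inclusions of open sets that induce equivalences of exit path $\infty$-categories.

Call an inclusion $W\subset V$ of open sets a \emph{weak equivalence} if $W\cap S\to V\cap S$ is a weak homotopy equivalence for each stratum $S$.

\begin{lem}\label{lem:cons}
(a) If $L$ is locally constant on $S$, then $j_{S!}L$ and $j_{S*}L$ are constructible. If $F$ is constructible, then each $j_S^!F$ is locally constant. Moreover $F$ is an iterated extension of the $j_{S!}j_S^*F$, and also of the $j_{S*}j_S^!F$.

(b) A sheaf is constructible if and only if it inverts weak equivalences.
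\end{lem}

\begin{proof}
An inclusion inducing an equivalence of exit path categories is a weak equivalence. So a sheaf inverting weak equivalences is constructible. This applies to $j_{S*}L$, by the homotopy invariance of cohomology with locally constant coefficients.

For the open stratum $S=S_l$, the fibre of $F\to j_{S*}j_S^*F$ is therefore constructible, and it is supported on $X_{l-1}$. Induction on $l$ gives the assertions about $j_S^!$. The assertions about $j_{S!}$ and $j_S^*$ are clear. Finally, an extension of sheaves $j_{S*}L$ inverts weak equivalences.
\end{proof}

Now let $\cA$ be a Grothendieck abelian category and $\cD=\cD(\cA)$ its derived $\infty$-category. Gluing \cite[1.4.10]{BBD} gives the perverse $t$-structure on $\Sh(X,\cS;\cD)$. An object $F$ lies in ${}^pD^{\le0}$ if each $j_S^*F$ has stalks in degrees $\le-m_S$. It lies in ${}^pD^{\ge0}$ if each $j_S^!F$ has stalks in degrees $\ge-m_S$. The heart is the category $\PS(X,\cS,p;\cA)$ of \emph{perverse sheaves}.

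\subsection{Pairs, regular neighbourhoods and balls}

\begin{defi}
A \emph{pair} $K=(V,Z)$ consists of a relatively compact tame open set $V\subset X$ and a compact tame set $Z\subset V$. Pairs form a distributive lattice $\cP$ under componentwise union and intersection.

A pair is \emph{trivial} if $Z$ has a basis of open neighbourhoods $W$ such that $W\subset V$ is a weak equivalence. If $(A,\{x\})$ is trivial, we call $A$ a \emph{ball} and $x$ a \emph{centre} of $A$.
\end{defi}

For a constructible sheaf $F$ put
\[
\RG(Z;F)=\colim_{W\supset Z}F(W),\qquad \RG(K;F)=\fib\bigl(F(V)\to\RG(Z;F)\bigr).
\]
By Lemma~\ref{lem:cons}(b), $\RG(K;F)=0$ when $K$ is trivial.

Given finitely many tame sets, $X$ has a locally finite subanalytic triangulation $T$ in which they and the strata are unions of simplices \cite{Ha,Hi}. Simplices are always open, and triangulations are always compatible with the sets under discussion.

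A point $x$ has coordinates $t_\sigma(x)$, $\sigma\in T$, in the barycentric subdivision. The $\sigma$ with $t_\sigma(x)>0$ form a chain, whose largest member contains $x$. For a union of simplices $Y$, put $t_Y=\sum_{\sigma\subset Y}t_\sigma$. Let $\mu Y$ be the set of points whose chain has its \emph{smallest} member in $Y$. The operation $\mu$ preserves unions, intersections and complements. For $Z$ closed and $V$ open we have
\[
Z=\{t_Z=1\}\subset\mu Z=\{t_Z>0\},\qquad \mu V=\{t_V=1\}\subset V=\{t_V>0\}.
\]
So $\mu Z$ is an open regular neighbourhood of $Z$, and $\mu V$ is a closed core of $V$. If $Z\subset V$, then $\mu Z\subset V$ and $Z\subset\mu V$.

\begin{lem}\label{lem:reg}
Let $Y$ be a finite union of simplices. The inclusions among the sets $\{t_Y>c\}$, $0\le c<1$, are homotopy equivalences on every union of simplices. The pairs $(\{t_Y>c\},\{t_Y=1\})$ are trivial. In particular, $(\mu Z,Z)$ and $(V,\mu V)$ are trivial for every pair $(V,Z)$.
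\end{lem}

\begin{proof}
The set $\{0<t_Y<1\}$ is a product of $\{t_Y=1/2\}$ with $(0,1)$, and each segment lies in a single simplex. Rescale along the segments. The sets $\{t_Y>c\}$ form a basis of neighbourhoods of the compact set $\{t_Y=1\}$.
\end{proof}

In particular $\RG(Z;F)=F(\mu Z)$. Taking for $Y$ a vertex, we see that every point has a neighbourhood basis of balls centred at it.

\begin{lem}\label{lem:ball}
(a) If $x\in S$ is a centre of $A$, then so is every point of $S$ near $x$. An inclusion of balls with a common centre is a weak equivalence.

(b) Let $\Delta$ be the closed simplex of the barycentric subdivision given by a chain $\sigma_0<\dots<\sigma_k$. Then $\Delta$ has a basis of neighbourhoods $A$ such that $(A,\Delta)$ is trivial and $A$ is a ball centred at the barycentre of $\sigma_0$.
\end{lem}

\begin{proof}
(a) In a conical chart at $x$, call a product of a Euclidean ball and a truncated cone \emph{standard}. Inclusions of standard sets are weak equivalences. Let $U\subset A$ be a standard neighbourhood of $x$. Choose $U'\subset W\subset U$ with $U'$ standard and $W\subset A$ a weak equivalence. By the two-out-of-six property, $U\subset A$ is a weak equivalence. Both assertions follow.

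(b) In any triangulation, every point of a simplex $\tau$ is a centre of the open star of $\tau$, as one sees by homotheties. Suppose $\tau\le\tau'$ lie in the same stratum. By (a) their stars have a common centre in $\tau'$, so the inclusion of stars is a weak equivalence.

Apply this in the barycentric subdivision to the stars $U_i=\{t_{\sigma_i}>0\}$. An intersection of $U_k$ with some of the other $U_i$ is the star of a simplex contained in $\sigma_k$. So its inclusion in $U_k$ is a weak equivalence. By gluing, $U_k\cap\bigcup_{i<k}U_i\subset U_k$ is a weak equivalence for $k>0$, and hence so is $\bigcup_{i<k}U_i\subset\bigcup_{i\le k}U_i$. Inductively, $U_0\subset\{t_Y>0\}$ is a weak equivalence, where $Y=\bigcup\sigma_i$. By Lemma~\ref{lem:reg} we may take $A=\{t_Y>c\}$.
\end{proof}

\subsection{Milnor pairs, Milnor balls and the purity property}

For a pair $K=(V,Z)$, let $c_S(K)\in\{0,1,\dots,\infty\}$ be the least $i$ such that
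\[
H_i(V\cap S,\mu Z\cap S;L)\ne0
\]
for some local system $L$ of abelian groups on $S$. The same formula defines $c_S(K^*)$ for the complementary pair $K^*=(X\setminus Z,X\setminus V)$, even when $X$ is not compact. Put $d_S(K)=n_S-c_S(K^*)$. Lemma~\ref{lem:amp} shows that these numbers do not depend on the triangulation.

\begin{defi}
A pair $K$ is \emph{Milnor along $S$} if $c_S(K)\ge m_S$ and $c_S(K^*)\ge n_S-m_S$, that is, if
\[
d_S(K)\le m_S\le c_S(K).
\]
It is a \emph{Milnor pair} if it is Milnor along every stratum. The poset of Milnor pairs is denoted $\cM$.
\end{defi}

\begin{lem}\label{lem:amp}
(a) We have $c_S(K)\ge a$ if and only if $H^i(K;j_{S*}L)=0$ for all $i<a$ and all local systems $L$ of abelian groups. In that case $\RG(K;j_{S*}L)\in\cD^{\ge a}(\cA)$ for every locally constant $L$ with stalks in $\cD^{\ge0}(\cA)$.

(b) We have $d_S(K)\le b$ if and only if $H^i(K;j_{S!}L)=0$ for all $i>b$ and all local systems $L$ of abelian groups. In that case $\RG(K;j_{S!}L)\in\cD^{\le b}(\cA)$ for every locally constant $L$ with stalks in $\cD^{\le0}(\cA)$.
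\end{lem}

\begin{proof}
Lemma~\ref{lem:reg} and Alexander duality in the manifold $S\setminus Z$ give
\begin{align*}
H^i(K;j_{S*}L)&=H^i(V\cap S,\mu Z\cap S;L),\\
H^i(K;j_{S!}L)&=H^i_c((\mu V\setminus Z)\cap S;L)=H_{n_S-i}(S\setminus Z,S\setminus\mu V;L\otimes\mathrm{or}_S).
\end{align*}
The second line proves the first assertion of (b).

Using the open stars of the finitely many simplices involved, we can write $\RG(K;j_{S*}L)$ and $\RG(K;j_{S!}L)$ as finite limits of stalks of $L$. So these functors have finite cohomological amplitude. On $\cA$-valued local systems each is computed by $\operatorname{Hom}(C_\bullet,L)$. Here $C_\bullet$ is a bounded complex of finitely generated free modules over the fundamental groupoid of $S$, independent of $\cA$.

In case (a), the vanishing below degree $a$ of homology for all $L$, and that of cohomology for all $L$, both say that $C_\bullet$ is split exact in degrees $<a$. In case (b), the vanishing above degree $b$ for all $L$ says that $C_\bullet$ is split exact in degrees $>b$. Split exactness is preserved by $\operatorname{Hom}(-,L)$ for $\cA$-valued $L$. Truncation and finite amplitude extend the bounds to complexes.
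\end{proof}

\begin{prop}[Purity]\label{prop:purity}
If $K$ is a Milnor pair, then $\RG(K;-)$ is $t$-exact for the perverse $t$-structure. Conversely, if it is $t$-exact when $\cA$ is the category of abelian groups, then $K$ is a Milnor pair.
\end{prop}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:amp} and the two filtrations in Lemma~\ref{lem:cons}(a). For the converse, test on $j_{S*}L[m_S]\in{}^pD^{\ge0}$ and $j_{S!}L[m_S]\in{}^pD^{\le0}$.
\end{proof}

\begin{ex}
In the complex case, let $f$ be a holomorphic germ at $x$ with $f(x)=0$ and with no stratified critical point in a punctured neighbourhood of $x$. For $0<\delta\ll\varepsilon\ll1$ put
\[
K=\bigl(X\cap B_{2\varepsilon}(x),\ X\cap\overline B_\varepsilon(x)\cap f^{-1}(\delta)\bigr).
\]
Then $\RG(K;F)$ is the stalk of the vanishing cycle complex of $F$, which is supported at $x$. Vanishing cycles in this normalization are $t$-exact \cite[Chapter 6]{Sch}, so $K$ is a Milnor pair. The Milnor fibre is a regular neighbourhood of a polyhedron of half its dimension \cite{LM}, which motivates the next definition.
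\end{ex}

\begin{defi}
Suppose that all $m_S\ge0$. A compact tame set $Z$ is \emph{thin} if $\dim(Z\cap S)<m_S$ whenever $m_S>0$. A \emph{marked ball} is a pair $(A,Z)$ such that:
\begin{itemize}
\item $A$ is a ball and $Z$ is thin;
\item $Z$ has at most one point on the strata with $m_S=0$, and such a point is a centre of $A$.
\end{itemize}
A marked ball is a \emph{Milnor ball} if $c_S(A,Z)\ge m_S$ for all $S$. The posets of marked balls and of Milnor balls are denoted $\cB^+$ and $\cB$.
\end{defi}

For the middle perversity in the complex case the second condition is automatic, since a point of $A$ on a zero-dimensional stratum must be its centre.

Every marked ball satisfies $d_S\le m_S$. Indeed, $\RG(A;j_{S!}L)$ is the stalk at a centre, and $\RG(Z;j_{S!}L)=\RG_c(Z\cap S;L)$. If $m_S>0$, the latter lies in degrees $<m_S$. If $m_S=0$, it is zero or the restriction to it is an isomorphism. Hence $\cB=\cB^+\cap\cM$.

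\section{The lattice of pairs and constructible sheaves}

\subsection{Descent conditions}

Pairs $K_0,\dots,K_r$ define two cubes in $\cP$, indexed by the subsets $I\subset\{0,\dots,r\}$. For $I\neq\emptyset$ they are given by
\[
\text{type }\cup:\quad K_\emptyset=\bigcup_iK_i,\quad K_I=\bigcap_{i\in I}K_i;\qquad\quad
\text{type }\cap:\quad K_\emptyset=\bigcap_iK_i,\quad K_I=\bigcup_{i\in I}K_i.
\]
We call these \emph{\v Cech cubes}. For $r=1$ both are the \emph{Mayer--Vietoris square} spanned by $K_0$ and $K_1$.

\begin{defi}\label{def:sheaf}
Let $\cC\subset\cP$ be a subposet and $\cD$ a stable $\infty$-category. We denote by $\Fun^\sharp(\cC^\op,\cD)$ the $\infty$-category of functors $M\colon\cC^\op\to\cD$ such that:
\begin{enumerate}[label=(\arabic*)]
\item $M$ vanishes on the trivial pairs in $\cC$;
\item $M$ sends every Mayer--Vietoris square with all vertices in $\cC$ to a biCartesian square.
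\end{enumerate}
We write $\Fun^{\sharp\sharp}(\cC^\op,\cD)$ if (2) is required for all \v Cech cubes with vertices in $\cC$.

For functors to an abelian category $\cA$ we use the same notation, reading ``biCartesian'' as ``having exact total complex''. When $\cC$ is $\cB$ or $\cM$, these functors are called \emph{Milnor sheaves}.
\end{defi}

For a constructible sheaf $F$, put $h_F=\RG(-;F)$. It satisfies (1). It satisfies (2) on $\cP$, because $\RG(Z;F)=F(\mu Z)$ and $\mu$ preserves unions and intersections. On a distributive lattice, (2) implies the condition for all \v Cech cubes, by induction on $r$. Thus
\[
h_F\in\Fun^{\sharp\sharp}(\cP^\op,\cD)=\Fun^\sharp(\cP^\op,\cD).
\]

\subsection{Constructible sheaves as functors on pairs}

\begin{prop}\label{prop:base}
Let $\cC$ be $\cP$ or $\cB^+$, and let $\cD$ be presentable and stable. Then $F\mapsto h_F$ is an equivalence $\Sh(X,\cS;\cD)\simeq\Fun^\sharp(\cC^\op,\cD)$.
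\end{prop}

\begin{proof}
Both sides are defined by limit conditions, the left side by Lemma~\ref{lem:cons}(b). The functor $h$ commutes with limits and with limit-preserving changes of coefficients, as $\RG(Z;F)=F(\mu Z)$. Now $\cD$ is the category of limit-preserving functors from $\cD^\op$ to spectra. So it suffices to treat the case where $\cD$ is the category of spectra.

\emph{Step 1. Restriction identifies constructible sheaves with presheaves $G$ on the poset of balls that invert inclusions of balls with a common centre.} (For surfaces, compare \cite[\S2.4]{DKS}.)

Let $F$ be the sheafification of the left Kan extension of $G$ to all open sets. For every centre $x$ of a ball $A$, the map $G(A)\to F_x$ is an equivalence. By Lemma~\ref{lem:ball}(a), the centres fill a neighbourhood of $x$ in its stratum, so $F$ is constant there. Thus $F$ is constructible. Then $F(A)\to F_x$ is an equivalence, and hence so is the unit $G(A)\to F(A)$. For a constructible sheaf, the counit is an equivalence on stalks.

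\emph{Step 2.} Let $\cE\subset\cC$ consist of the pairs $(A,\emptyset)$ and the trivial pairs $(A,Y)\in\cC$, where $A$ is a ball. The former are a downward closed subset of $\cE$. So a presheaf on $\cE$ vanishing on the latter is the same as a presheaf on balls.

Let $M\in\Fun^\sharp(\cC^\op,\cD)$. If $A'\subset A$ have a common centre $x$, the square spanned by $(A,\emptyset)$ and $(A',\{x\})$ shows that $M(A,\emptyset)\simeq M(A',\emptyset)$. By Step 1, the functor $F\mapsto h_F|_\cE$ is fully faithful and has $M|_\cE$ in its essential image.

\emph{Step 3. The functor $h_F$ on $\cC$ is the right Kan extension of $h_F|_\cE$.}

Fix $K=(V,Z)\in\cC$. Let $T$ be the barycentric subdivision of a triangulation compatible with $K$. Let $\cE_T$ consist of the $(A,Y)\le K$ in $\cE$ such that $Y$ is a subcomplex of $T$. The poset $\cE_{/K}$ is the directed union of the $\cE_T$. It therefore suffices to prove
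\[
F(V)\simeq\lim_{(A,Y)\in\cE_T}F(A),\qquad \RG(Z;F)\simeq\lim_{(A,Y)\in\cE_T}\RG(Y;F).
\]
The map $(A,Y)\mapsto A$ has the left adjoint $A\mapsto(A,\emptyset)$. So the first limit is the limit over all balls in $V$. It equals $F(V)$, because balls form a basis and $F$ is a hypersheaf.

For the second, filter $F|_Z$ by the extensions by zero $F_\sigma$ of its restrictions to the simplices $\sigma\subset Z$. The presheaf $\RG(Y;F_\sigma)$ is constant, with value $\RG(Z;F_\sigma)$, on the upward closed set $\cE_\sigma=\{(A,Y):\sigma\subset Y\}$. It is zero elsewhere. So its limit can be computed on $\cE_\sigma$.

By Lemma~\ref{lem:ball}(b), $\cE_\sigma$ contains pairs $(A,\bar\sigma)$ with $A$ arbitrarily small. (If $\cC=\cB^+$, these are marked balls. Indeed, $\bar\sigma\subset Z$ is thin, and a point of $\bar\sigma$ isolated in the intersection of $\bar\sigma$ with a stratum must be its first vertex.) Thus $\cE_\sigma$ is cofiltered, and the limit is $\RG(Z;F_\sigma)$.

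\emph{Step 4.} By Steps 2 and 3, $h$ is fully faithful, and every $M$ has a map $M\to h_F$ that is an equivalence on $\cE$. Its fibre $N$ lies in $\Fun^\sharp(\cC^\op,\cD)$ and vanishes on $\cE$. We show that $N(V,Z)=0$, using a triangulation $T$ as in Step 3.

First, $N(V,\emptyset)=0$. This is known if $V$ is a ball or empty. Otherwise $\cC=\cP$, and we take a minimal simplex $\sigma$ of $V$. Then $V$ is the union of $V\setminus\sigma$ and the star of $\sigma$, and we induct on the number of simplices.

Next, for $\sigma\subset Z$, the square spanned by $(V,\emptyset)$ and a pair $(A,\bar\sigma)$ as above gives $N(V,\bar\sigma)=0$. Mayer--Vietoris induction on the number of simplices of $Z$, with $V$ fixed, now gives $N(V,Z)=0$.
\end{proof}

\subsection{Resolutions}

An inclusion of pairs is \emph{elementary} if it is an edge of a Mayer--Vietoris square whose other two vertices are trivial. A subposet of $\cP$ is \emph{saturated} if it contains all trivial pairs, and contains both ends of an elementary inclusion whenever it contains one. By Lemma~\ref{lem:amp}, any subposet defined by lower bounds on some $c_S$ and upper bounds on some $d_S$ is saturated.

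\begin{defi}
Let $\cC'\subset\cC\subset\cP$, and let $Q\subset\cC$ be finite. A \emph{resolution of $Q$ by $\cC'$ of length $r$} is a family of maps $\rho_I\colon\Lambda\to\cP$, $I\subset\{0,\dots,r\}$. They are defined on a sublattice $\Lambda\supset Q$, preserve binary unions and intersections, and satisfy the following conditions.
\begin{enumerate}[label=(R\arabic*)]
\item The diagrams $I\mapsto\rho_IK$, $K\in Q$, are \v Cech cubes of one and the same type, and $\rho_IK\in\cC'$ for $I\ne\emptyset$.
\item Either $\rho_\emptyset K=K$ for all $K\in Q$; or $\cC$ and $\cC'$ are saturated, and $K$ and $\rho_\emptyset K$ are related by an elementary inclusion, in the same direction for all $K\in Q$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:res}
Suppose that $\cC'$ contains the trivial pairs of $\cC$, and that every finite subset of $\cC$ has a resolution by $\cC'$. Then restriction is an equivalence
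\[
\Fun^{\sharp\sharp}(\cC^\op,\cD)\simeq\Fun^{\sharp\sharp}(\cC'^{\,\op},\cD)
\]
for every stable $\cD$. If the resolutions can be taken of length one, the same holds for $\Fun^\sharp$.
\end{prop}

The proof is formal and is given in Appendix~\ref{app}.

\section{Milnor sheaves}

\subsection{Constructible sheaves as Milnor sheaves on balls}

In this subsection we assume
\begin{equation}\label{eq:half}
0\le m_S\le(n_S+1)/2\qquad\text{for all }S.
\end{equation}

\begin{lem}\label{lem:basic}
Let $(V,Z)$ be a pair and $W\supset Z$ a thin set. There is a thin set $Z^+$ with $Z\subset Z^+\subset V$ such that $c_S(V,Z^+)\ge m_S$ for all $S$, and such that $Z^+\setminus Z$ misses $W$ and all strata with $m_S=0$.
\end{lem}

\begin{proof}
We treat $S_1,\dots,S_l$ in turn, adding to $Z$ and to $W$ only points of the current stratum. This does not change $c_{S_i}$ for earlier strata, because $j_{S_i*}L$ is supported on $X_i$. Let $S$ be the current stratum, $m=m_S$ and $n=n_S$. If $m=0$ there is nothing to do.

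Otherwise put $S'=S\setminus W$ and $Y=Z\cup(V\cap S')$, and triangulate. The set $P=\{t_Y=1\}$ is a finite subcomplex of the barycentric subdivision, and $Z\subset P\subset Y$. Let $Z^+$ be the union of $Z$ and the $(m-1)$-skeleton of $P$. It is thin, and $Z^+\setminus Z\subset V\cap S'$.

Let $L$ be a local system on $S$, and let $G$ be the derived direct image of $L|_{S'}$ to $X$. We have $Y\subset\{t_Y>0\}\subset V$, so $\{t_Y>0\}\cap S'=V\cap S'$. Lemma~\ref{lem:reg} gives $\RG(V;G)\simeq\RG(P;G)$. Hence
\[
\RG(V,Z^+;G)\simeq\RG_c(P\setminus Z^+;G).
\]
The set $P\setminus Z^+$ is a union of simplices of dimension $\ge m$. On each of them $G$ is constant and lies in degrees $\ge0$. So this complex lies in degrees $\ge m$.

The fibre of $j_{S*}L\to G$ is the direct image of the local cohomology of $L$ along $W\cap S$. This set has codimension at least $n-m+1$ in $S$, and $n-m+1\ge m$ by \eqref{eq:half}. So the fibre lies in degrees $\ge m$, and so does its cohomology on $(V,Z^+)$. Therefore $H^i(V,Z^+;j_{S*}L)=0$ for $i<m$.
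\end{proof}

\begin{thm}\label{thm:balls}
Assume \eqref{eq:half}. For every presentable stable $\cD$, the functor $F\mapsto h_F$ is an equivalence
\[
\Sh(X,\cS;\cD)\simeq\Fun^\sharp(\cB^\op,\cD).
\]
\end{thm}

\begin{proof}
Let $\cB_a$ consist of the marked balls with $c_S\ge m_S-a$ for all $S$. Then $\cB_0=\cB$ contains all trivial marked balls, and $\cB_a=\cB^+$ for large $a$. By Propositions~\ref{prop:base} and~\ref{prop:res}, it suffices to give every finite $Q\subset\cB_a$, $a\ge1$, a resolution of length one by $\cB_{a-1}$.

Let $\Lambda$ be the sublattice of $\cP$ generated by $Q$ and $(\emptyset,\emptyset)$. It is finite, and the second components of its members are thin. List its nonzero join-irreducible elements $J_j=(V_j,Z_j)$, $1\le j\le s$, so that $J_i<J_j$ implies $i<j$.

We construct thin sets $Z_j^e$, for $j=1,\dots,s$ and $e=0,1$, one after another. To obtain $Z_j^e$, apply Lemma~\ref{lem:basic} to the pair
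\[
\Bigl(V_j,\ Z_j\cup\bigcup_{J_i<J_j}Z_i^e\Bigr).
\]
For $W$ take the union of $Z_1,\dots,Z_s$ and all the sets constructed so far. Let $Y_j^e$ be the set of points added at this step. The $Y_j^e$ are disjoint from each other and from all the $Z_i$.

For $K=(V,Z)\in\Lambda$ and $I\subset\{0,1\}$ put
\[
\rho_IK=\Bigl(V,\ Z\cup\bigcup_{e\in I}\ \bigcup_{J_j\le K}Z_j^e\Bigr)
=\Bigl(V,\ Z\sqcup\bigsqcup_{e\in I}\ \bigsqcup_{J_j\le K}Y_j^e\Bigr).
\]
The first expression shows that this is a pair with thin second component. In a distributive lattice, $K\mapsto\{j:J_j\le K\}$ preserves unions and intersections. By the second expression, so does $\rho_I$. The second expression also gives
\[
\rho_0K\cap\rho_1K=\rho_\emptyset K=K,\qquad\rho_0K\cup\rho_1K=\rho_{01}K.
\]
The added points miss the strata with $m_S=0$, so $\rho_I$ sends marked balls to marked balls.

It remains to estimate $c_S$. For any two pairs, the Mayer--Vietoris sequence and Lemma~\ref{lem:amp} give
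\begin{equation}\label{eq:mv}
c_S(K'\cup K'')\ge\min\{c_S(K'),\ c_S(K''),\ c_S(K'\cap K'')+1\}.
\end{equation}
We claim that $c_S(\rho_eK)\ge m_S$ for all $K\in\Lambda$ and $e=0,1$. This holds for $(\emptyset,\emptyset)$, and it holds for each $J_j$ by construction. Every other $K$ is a union of two smaller members of $\Lambda$, so the claim follows by induction from \eqref{eq:mv}.

Thus $\rho_0K$ and $\rho_1K$ are Milnor balls for $K\in Q$. Their intersection $K$ lies in $\cB_a$, so \eqref{eq:mv} gives $\rho_{01}K\in\cB_{a-1}$.
\end{proof}

\subsection{Constructible sheaves as Milnor sheaves on pairs}

Call a locally closed tame set \emph{$q$-pure} if its integral Borel--Moore homology is free and concentrated in degree $q$; it may be zero. If a closed subset and its complement are $q$-pure, then so is the whole set. For a family of sets $C_i$ we write $C_I=\bigcap_{i\in I}C_i$, and $C_\emptyset$ is the ambient space.

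\begin{lem}\label{lem:cover}
Let $\Sigma$ be a finite simplicial complex of dimension at most $n$, and let $0\le q\le n$.

(a) There is a cover of $\Sigma$ by closed semialgebraic sets $C_0,\dots,C_r$, each containing the $q$-skeleton, such that $\sigma\cap C_I$ is $q$-pure for every $I\ne\emptyset$ and every simplex $\sigma$ of dimension $\ge q$.

(b) If $n\le2q+1$, there is a cover by two closed semialgebraic sets $C_0,C_1$, each containing the $q$-skeleton, which has this purity property for $|I|=1$.
\end{lem}

\begin{proof}
(a) Put $r=n-q$, and choose $0<a_0<b_0<a_1<\dots<a_r<b_r<1$. We define the $C_i$ by induction over the skeleta. Let $k=\dim\sigma>q$, and let $E$ be the $(q-1)$-skeleton of $\partial\sigma$. Write the points of $\bar\sigma$ as $(1-s)y+s\hat\sigma$, with $y\in\partial\sigma$, $0\le s\le1$ and $\hat\sigma$ the barycentre. Put
\[
C_i\cap\bar\sigma=\{y\in E\}\ \cup\ \{y\in C_i,\ s\le a_i\}\ \cup\ \{s\ge b_i\}.
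\]
This set is closed and extends $C_i\cap\partial\sigma$.

A point outside $C_i$ has $y\notin C_i$ or $a_i<s<b_i$, and the latter holds for at most one $i$. By induction, a point of $\sigma$ is missed by at most $k-q\le r$ of the $r+1$ sets. So they cover $\Sigma$.

Let $I=\{i_1<\dots<i_h\}$. The set $\sigma\cap C_I$ contains, as a closed subset, the open cone on $E$ with vertex $\hat\sigma$. This cone is $q$-pure: $E$ is homotopy equivalent to a wedge of $(q-1)$-spheres, or is empty if $q=0$. Put $B_J=(C_J\cap\partial\sigma)\setminus E$. The complement of the cone is the topological disjoint union of
\[
B_I\times(0,a_{i_1}],\qquad
B_{\{i_{g+1},\dots,i_h\}}\times[b_{i_g},a_{i_{g+1}}]\quad(1\le g<h),\qquad
B_\emptyset\times[b_{i_h},1).
\]
The first and last pieces have zero Borel--Moore homology, because a half-open interval does. For $J\ne\emptyset$, the set $B_J$ is filtered by the $\tau\cap C_J$ with $\tau<\sigma$ and $\dim\tau\ge q$, so it is $q$-pure by induction. Hence $\sigma\cap C_I$ is $q$-pure.

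(b) Choose two derived subdivisions of $\Sigma$, with vertices $v_e(\sigma)\in\sigma$ for $e=0,1$. Let $D_e$ be the subcomplex spanned by the $v_e(\sigma)$ with $\dim\sigma>q$. Inside a simplex $\sigma$ of dimension $k>q$, it is a union of cones with vertex $v_e(\sigma)$ over simplices $L_e\subset\partial\sigma$ having at most $k-q-1$ vertices.

The affine span of $v_0(\sigma)$, $L_0$ and $L_1$ has dimension at most $2(k-q-1)<k$. Choose the $v_1(\sigma)$, by increasing dimension, outside all these spans. Then $D_0\cap D_1=\emptyset$.

Let $N_e$ be the set where the coordinates at the vertices of $D_e$ have sum greater than $1-\varepsilon$. For small $\varepsilon$ these two open sets are disjoint, and they miss the $q$-skeleton. Put $C_e=\Sigma\setminus N_e$. If $\dim\sigma>q$, then $\sigma\cap N_e$ is star-shaped about $v_e(\sigma)$. By Poincar\'e duality, $\sigma\cap C_e$ then has zero Borel--Moore homology.
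\end{proof}

\begin{thm}\label{thm:pairs}
Let $\cD$ be presentable and stable. If $0\le m_S\le n_S$ for all $S$, then $F\mapsto h_F$ is an equivalence
\[
\Sh(X,\cS;\cD)\simeq\Fun^{\sharp\sharp}(\cM^\op,\cD).
\]
If $|2m_S-n_S|\le1$ for all $S$, the same holds with $\Fun^\sharp$.
\end{thm}

\begin{proof}
Starting from Proposition~\ref{prop:base} for $\cP$, we impose the Milnor condition along $S_1,\dots,S_l$ in turn. Fix $S=S_k$, and write $n=n_S$, $m=m_S$, $j=j_S$. Let $\cC[a,b]$ consist of the pairs that are Milnor along $S_1,\dots,S_{k-1}$ and satisfy $c_S\ge a$ and $d_S\le b$. These posets are saturated. The inequalities $c_S\ge0$ and $d_S\le n$ always hold. So we have to apply Proposition~\ref{prop:res} to
\[
\cC[0,n]\ \supset\ \cC[0,m]\ \supset\ \cC[m,m].
\]
Nothing is required along the later strata at this stage.

\emph{Step 1. The covers.} Let $Q$ be a finite set of pairs, $\Lambda$ the lattice it generates, and $0\le q\le n$. Choose a triangulation compatible with $\Lambda$, and let $\mu$ be its operation. For the rest of the proof, ``simplex'' refers to its barycentric subdivision. Thus $V$, $Z$, $\mu V$ and $\mu Z$ are unions of simplices for $(V,Z)\in\Lambda$. Let $\Sigma$ be a finite subcomplex containing them all.

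Apply Lemma~\ref{lem:cover}(a) to the closure of $\Sigma\cap S$, and add $\Sigma\cap X_{k-1}$ to each set. This gives a closed cover $(C_i')$ of $\Sigma_k=\Sigma\cap X_k$. Let $\pi$ be the barycentric retraction onto $\Sigma_k$ of its open regular neighbourhood in $\Sigma$, and put
\[
C_i=\Sigma\setminus\pi^{-1}(\Sigma_k\setminus C_i').
\]
These closed tame sets cover $\Sigma$ and contain $\Sigma\cap X_{k-1}$. On the simplices in $S$ they have the properties stated in Lemma~\ref{lem:cover}. In particular, for $\sigma\subset\Sigma\cap S$, $I\ne\emptyset$ and any constant coefficients,
\begin{equation}\label{eq:bm}
H_i^\BM(\sigma\cap C_I)=0=H^i_c(\sigma\cap C_I)\quad(i>q),\qquad
H_i^\BM(\sigma\setminus C_I)=0\quad(i\le q).
\end{equation}
For the last equality, note that $\sigma\setminus C_I$ is empty if $\dim\sigma\le q$, and use the long exact sequence otherwise.

Finally choose a triangulation compatible with all these sets, and let $\mu'$ be its operation.

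\emph{Step 2. Resolving $\cC[0,n]$ by $\cC[0,m]$.} Take $q=m$. For $K=(V,Z)\in\Lambda$ put $P=\mu V$ and
\[
\rho_IK=\bigl(\mu'(Z\cup(P\cap C_I)),\ Z\bigr).
\]
The set $Z\cup(P\cap C_I)$ agrees with $P$ on $C_I$ and with $Z$ elsewhere. So $\rho_I$ preserves unions and intersections. The $\rho_IK$ form a cube of type $\cup$. The square spanned by $K$ and $(\mu'P,P)$ has meet $\rho_\emptyset K$ and join $(V,P)$. By Lemma~\ref{lem:reg}, the inclusion $\rho_\emptyset K\le K$ is elementary.

For constructible $F$ we have
\[
\RG(\rho_IK;F)=\RG_c((P\setminus Z)\cap C_I;F).
\]
If $F$ is supported on $X_{k-1}$, this equals $\RG(K;F)$. So the conditions along earlier strata are preserved. If $F=j_!L$ and $I\ne\emptyset$, filter by simplices. By \eqref{eq:bm} the complex lies in degrees $\le m$. Thus $d_S(\rho_IK)\le m$.

\emph{Step 3. Resolving $\cC[0,m]$ by $\cC[m,m]$.} Take $q=n-m$. For $K=(V,Z)\in\Lambda$ put $W=\mu Z$ and
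\[
\rho_IK=\bigl(V,\ \mu'(W\cup(V\setminus C_I))\bigr).
\]
Again $\rho_I$ preserves unions and intersections, and now the cube has type $\cap$. The square spanned by $K$ and $(W,\mu'W)$ has meet $(W,Z)$ and join $\rho_\emptyset K$. So $K\le\rho_\emptyset K$ is elementary.

Put $E=V\setminus W$. By Lemma~\ref{lem:reg}, $\RG(K;F)$ is cohomology with supports in the locally closed set $E$, and $\RG(\rho_IK;F)$ is cohomology with supports in $E\cap C_I$. There is a fibre sequence
\begin{equation}\label{eq:fibre}
\RG(\rho_IK;F)\longrightarrow\RG(K;F)\longrightarrow\RG_{E\setminus C_I}(X;F).
\end{equation}
The last term vanishes if $F$ is supported on $X_{k-1}$, so the conditions along earlier strata are preserved.

Let $I\ne\emptyset$. For a locally closed tame set $Y$, Poincar\'e duality on $S$ gives
\[
H^i_Y(X;j_*L)=H^\BM_{n-i}(Y\cap S;L\otimes\mathrm{or}_S).
\]
For $Y=E\cap C_I$ this vanishes when $i<m$, by \eqref{eq:bm}. Hence $c_S(\rho_IK)\ge m$.

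For $Y=E\setminus C_I$ it vanishes when $i\ge m$. This set lies in the open set $X\setminus X_{k-1}$, on which $j_!L=j_*L$. So for $F=j_!L$ the last term of \eqref{eq:fibre} lies in degrees $<m$. If $d_S(K)\le m$, it follows that $d_S(\rho_IK)\le m$. This proves the first assertion.

\emph{Step 4. Resolutions of length one.} Suppose $|2m-n|\le1$. Then Lemma~\ref{lem:cover}(b) applies to both $q=m$ and $q=n-m$. Use it in Step 1 in place of part (a). Steps 2 and 3 remain valid, except for the bounds on $c_S$ and $d_S$ when $I=\{0,1\}$.

In Step 2, let $K\in\cC[0,b]$ with $b>m$. The pairs $\rho_0K$ and $\rho_1K$ have $d_S\le m$, and their union has $d_S\le b$. By Mayer--Vietoris, their intersection has $d_S\le b-1$. So we obtain resolutions of $\cC[0,b]$ by $\cC[0,b-1]$.

In Step 3, let $K\in\cC[a,m]$ with $a<m$. Then \eqref{eq:mv} gives $c_S(\rho_{01}K)\ge a+1$. The set $E\setminus C_{01}$ is the disjoint union of its open subsets $E\setminus C_0$ and $E\setminus C_1$, so \eqref{eq:fibre} still gives $d_S(\rho_{01}K)\le m$. So we obtain resolutions of $\cC[a,m]$ by $\cC[a+1,m]$.

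All these resolutions have length one, and finitely many such steps lead from $\cC[0,n]$ to $\cC[m,m]$.
\end{proof}

\subsection{Perverse sheaves as Milnor sheaves}

\begin{thm}\label{thm:main}
Let $\cA$ be a nonzero Grothendieck abelian category. Consider the functor that sends a perverse sheaf $F$ to $K\mapsto H^0(K;F)$.
\begin{enumerate}[label=(\arabic*)]
\item If $0\le-p(S)\le(\dim S+1)/2$ for all $S$, it is an equivalence
\[
\PS(X,\cS,p;\cA)\simeq\Fun^\sharp(\cB^\op,\cA).
\]
\item If $|2p(S)+\dim S|\le1$ for all $S$, it is an equivalence
\[
\PS(X,\cS,p;\cA)\simeq\Fun^\sharp(\cM^\op,\cA).
\]
\item It is an equivalence
\[
\PS(X,\cS,p;\cA)\simeq\Fun^{\sharp\sharp}(\cM^\op,\cA)
\]
if and only if $-\dim S\le p(S)\le0$ for all $S$. Outside this range it sends a nonzero perverse sheaf to zero.
\end{enumerate}
All three equivalences hold for the middle perversity on a Whitney stratified complex analytic set.
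\end{thm}

\begin{proof}
The category $\cA$ is a full subcategory of $\cD(\cA)$. A cube in $\cA$ is biCartesian in $\cD(\cA)$ exactly when its total complex is exact. So the right-hand sides consist of the $\cD(\cA)$-valued Milnor sheaves with values in $\cA$.

By Theorems~\ref{thm:balls} and~\ref{thm:pairs}, we must show that $F$ is perverse if and only if $h_F$ takes values in $\cA$, on $\cB$ or $\cM$ respectively. The functors $\RG(K;-)$ in question are $t$-exact by Proposition~\ref{prop:purity}. This gives one implication. It also shows that, if $h_F$ takes values in $\cA$, then $h$ annihilates ${}^p\tau_{<0}F$ and ${}^p\tau_{>0}F$. Since $h$ is an equivalence, both are zero.

It remains to prove necessity in (3). Let $S=S_k$, and let $L$ be a nonzero constant sheaf on $S$. Put $G=j_{S*}L[m_S]$ if $m_S<0$, and $G=j_{S!}L[m_S]$ if $m_S>n_S$. Every pair satisfies $c_S\ge0$ and $d_S\le n_S$, so $H^0(K;G)=0$ for all $K$. By purity, $H^0(K;{}^pH^0G)=0$ for every Milnor pair. But $G$ is perverse and nonzero on the open set $X\setminus X_{k-1}$, so ${}^pH^0G\ne0$.
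\end{proof}

\begin{cor}\label{cor:stab}
For every perversity $p$ and all large $N$, the category $\PS(X,\cS,p;\cA)$ is equivalent to a category $\Fun^\sharp(\cB^\op,\cA)$ of Milnor sheaves on the Milnor balls of $X\times\RR^N$.
\end{cor}

\begin{proof}
Adding a constant to $p$ only shifts the heart, so assume $p\le0$. Give $S\times\RR^N$ the perversity $p(S)$. Pullback to $X\times\RR^N$ is an equivalence on constructible sheaves, and it commutes with the functors $j_S^*$ and $j_S^!$. So it identifies the hearts. For large $N$, Theorem~\ref{thm:main}(1) applies to $X\times\RR^N$.
\end{proof}

\begin{rem}
Over a field, perverse sheaves with finite-dimensional stalks correspond to Milnor sheaves with finite-dimensional values. Indeed, $\RG(K;F)$ is a finite limit of stalks. Conversely, the resolutions build each stalk $\RG(A,\emptyset;F)$ from values of the Milnor sheaf by finitely many finite limits and colimits.
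\end{rem}

\subsection{Verdier duality}

\begin{prop}
Let $X$ be compact, and put $p^*(S)=-\dim S-p(S)$. Then $K\mapsto K^*$ is an order-reversing bijection from Milnor pairs for $p$ to Milnor pairs for $p^*$. If $F$ is a $p$-perverse sheaf of vector spaces with finite-dimensional stalks, its Verdier dual satisfies
\[
H^0(K^*;\mathbb DF)\cong H^0(K;F)^\vee,
\]
naturally in $K$ and $F$.
\end{prop}

\begin{proof}
The first assertion is immediate from the definition. For $K=(V,Z)$, let $u$ and $v$ be the inclusions of $X\setminus Z$ and $V$ in $X$. Then
\[
\RG(K;F)=\RG(X;v_*v^*u_!u^*F),\qquad\RG(K^*;G)=\RG(X;u_*u^*v_!v^*G).
\]
By Verdier duality, $\RG(K;F)^\vee=\RG(X;v_!v^*u_*u^*\mathbb DF)$. The natural map $v_!v^*u_*u^*\to u_*u^*v_!v^*$ is an isomorphism over $V$ and over $X\setminus Z$. These two open sets cover $X$.
\end{proof}

\section{Perverse sheaves on Riemann surfaces}

Let $X$ be a Riemann surface with a finite set of special points, and take the middle perversity. A ball is a relatively compact tame open disk containing at most one special point. A thin set is a finite set. The marked ball $(A,Z)$ is a Milnor ball exactly when $Z\ne\emptyset$. These are the Milnor pairs of \cite[\S1.2]{DKS}, with the large disk open and the small disks shrunk to points. Theorem~\ref{thm:main} also applies to the sphere with fewer than two special points, which is excluded in \cite[\S2.2]{DKS}.

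The morphisms in \cite{DKS} are isotopies. We show how inclusions alone produce a quiver datum of the classical form on $(\CC,\{0\})$. Let $A$ be a disk around $0$, and let $y\ne y'$ be points of $A\setminus\{0\}$. Choose disks $D_+,D_-\subset A\setminus\{0\}$ that contain both points and pass on opposite sides of $0$. For a Milnor sheaf $M$ put
\[
E=M(A,\{y,y'\}),\quad\Phi=M(A,\{y\}),\quad\Phi'=M(A,\{y'\}),\quad\Psi_\pm=M(D_\pm,\{y,y'\}).
\]
The pairs $(D_\pm,\{y\})$ and $(D_\pm,\{y'\})$ are trivial. So the Mayer--Vietoris axiom says that restriction identifies $E$ with each of
\[
\Phi\oplus\Psi_+,\qquad\Phi'\oplus\Psi_+,\qquad\Phi\oplus\Psi_-,\qquad\Phi'\oplus\Psi_-.
\]
Use the first to write $E=\Phi\oplus\Psi$. The second identifies $\Phi'$ with $\Phi$, so that $E\to\Phi'$ becomes $(1,b)$ for some $b\colon\Psi\to\Phi$. The third identifies $\Psi_-$ with $\Psi$, so that $E\to\Psi_-$ becomes $(a,1)$ for some $a\colon\Phi\to\Psi$. The fourth then says that
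\[
\begin{pmatrix}1&b\\a&1\end{pmatrix}
\]
is invertible. This is the familiar condition that $1-ab$ and $1-ba$ be invertible.

\appendix

\section{Proof of the resolution criterion}\label{app}

We prove Proposition~\ref{prop:res}. Write $\Fun^\natural$ for whichever of $\Fun^\sharp$ and $\Fun^{\sharp\sharp}$ is under consideration.

\paragraph{Universal stable categories.}
Each condition in Definition~\ref{def:sheaf} says that a certain finite limit of values of $M$ vanishes. Take the Verdier quotient \cite[Theorem I.3.3]{NS} of the free stable $\infty$-category on $\cC^\op$ by the stable subcategory that these finite limits generate. It is a small stable $\infty$-category $\cU(\cC)$ with
\[
\Fun^{\mathrm{ex}}(\cU(\cC),\cD)\simeq\Fun^\natural(\cC^\op,\cD).
\]
Each condition involves only finitely many pairs. So $\cU(\cC)$ is the filtered colimit of the $\cU(Q)$ over the finite subsets $Q\subset\cC$. Such colimits are computed in $\infty$-categories \cite[Proposition 1.1.4.6]{HA}. Hence every object, morphism and equality in the homotopy category of $\cU(\cC)$ occurs at a finite stage. We must prove that $u\colon\cU(\cC')\to\cU(\cC)$ is an equivalence.

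\paragraph{The functor attached to a resolution.}
Fix a finite $Q\subset\cC$ and a resolution of it, and put $Q'=Q\cap\cC'$. For $M\in\Fun^\natural(\cC'^{\,\op},\cD)$ and $K\in Q$ define
\[
RM(K)=\lim_{I\ne\emptyset}M(\rho_IK)\quad(\text{type }\cup),\qquad
RM(K)=\colim_{I\ne\emptyset}M(\rho_IK)\quad(\text{type }\cap).
\]
The $\rho_I$ preserve \v Cech cubes, and biCartesian cubes are closed under finite limits and colimits. So $RM$ satisfies the descent conditions on $Q$.

For $K\in Q'$, conditions (R1) and (R2) give natural equivalences
\[
RM(K)\simeq M(\rho_\emptyset K)\simeq M(K).
\]
The trivial pairs of $Q$ lie in $Q'$, so $RM$ vanishes on them. Thus $RM\in\Fun^\natural(Q^\op,\cD)$. If $M$ is the restriction of an object of $\Fun^\natural(\cC^\op,\cD)$, the same two maps are defined, and are equivalences, for all $K\in Q$.

Consider the canonical functors
\[
i\colon\cU(Q')\to\cU(Q),\qquad v'\colon\cU(Q')\to\cU(\cC'),\qquad v\colon\cU(Q)\to\cU(\cC),
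\]
which satisfy $uv'\simeq vi$. The construction $R$ commutes with exact functors in $\cD$. Applied to the universal $M$, it gives an exact functor $w\colon\cU(Q)\to\cU(\cC')$ and equivalences
\[
\alpha\colon wi\simeq v',\qquad\beta\colon uw\simeq v.
\]
They satisfy $u\alpha\simeq\beta i$, since both are given by the same two maps.

\paragraph{Conclusion.}
We work in the homotopy categories, and enlarge $Q$ as needed.
\begin{itemize}
\item Every object of $\cU(\cC)$ has the form $vx\cong uwx$. So $u$ is essentially surjective.
\item Let $f$ be a morphism with $uf=0$. For large $Q$ we have $f=v'f'$ and $i(f')=0$. Then $f\cong wi(f')=0$. So $u$ is faithful.
\item Let $g\colon uv'x\to uv'y$ be a morphism. For large $Q$ we have $g=vg'$ with $g'\colon ix\to iy$. Put $f=\alpha_y\circ w(g')\circ\alpha_x^{-1}$. Then $uf=\beta_{iy}\circ uw(g')\circ\beta_{ix}^{-1}=g$. So $u$ is full.
\end{itemize}
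An exact functor of stable $\infty$-categories that is an equivalence on homotopy categories is an equivalence. \qed

\begin{thebibliography}{GMV}

\bibitem[Be]{Be} A. Beilinson. On the derived category of perverse sheaves. \emph{Lecture Notes in Math.} \textbf{1289}, Springer, 1987, 27--41.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne. Faisceaux pervers. \emph{Ast\'erisque} \textbf{100}, 1982.

\bibitem[CW]{CW} A. Cipriani, J. Woolf. Perverse sheaves and finite-dimensional algebras. arXiv:2007.03060.

\bibitem[DHS]{DHS} T. Dyckerhoff, T. Heine, S. Schneider. Sheaves on polynomials and polynomial sheaves. arXiv:2610.36314.

\bibitem[DKS]{DKS} T. Dyckerhoff, M. Kapranov, Y. Soibelman. Perverse sheaves on Riemann surfaces as Milnor sheaves. arXiv:2012.11388.

\bibitem[GMV]{GMV} S. Gelfand, R. MacPherson, K. Vilonen. Perverse sheaves and quivers. \emph{Duke Math. J.} \textbf{83} (1996) 621--643.

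\bibitem[GM]{GM} M. Goresky, R. MacPherson. Intersection homology theory. \emph{Topology} \textbf{19} (1980) 135--162.

\bibitem[Har]{Ha} R. Hardt. Triangulation of subanalytic sets and proper light subanalytic maps. \emph{Invent. Math.} \textbf{38} (1976) 207--217.

\bibitem[Hi]{Hi} H. Hironaka. Triangulations of algebraic sets. \emph{Proc. Sympos. Pure Math.} \textbf{29}, 1975, 165--185.

\bibitem[KS]{KaS} M. Kapranov, V. Schechtman. Shuffle algebras and perverse sheaves. arXiv:1904.09325.

\bibitem[LM]{LM} L\^e D\~ung Tr\'ang, A. Menegon Neto. Vanishing polyhedron and collapsing map. arXiv:1511.06812.

\bibitem[Lu]{HA} J. Lurie. \emph{Higher Algebra}. 2017.

\bibitem[Mac]{Mac} R. MacPherson. \emph{Intersection Homology and Perverse Sheaves}. Lecture notes, 1990.

\bibitem[MV]{MV} R. MacPherson, K. Vilonen. Elementary construction of perverse sheaves. \emph{Invent. Math.} \textbf{84} (1986) 403--435.

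\bibitem[NS]{NS} T. Nikolaus, P. Scholze. On topological cyclic homology. \emph{Acta Math.} \textbf{221} (2018) 203--409.

\bibitem[No]{No} M. Nori. Constructible sheaves. In: \emph{Algebra, Arithmetic and Geometry (Mumbai, 2000)}, Tata Inst. Fund. Res., 2002, 471--491.

\bibitem[Os]{Os} P. Ostrand. Dimension of metric spaces and Hilbert's problem 13. \emph{Bull. Amer. Math. Soc.} \textbf{71} (1965) 619--622.

\bibitem[Po]{Po} A. Polishchuk. Perverse sheaves on a triangulated space. \emph{Math. Res. Lett.} \textbf{4} (1997) 191--199.

\bibitem[PT]{PT} M. Porta, J.-B. Teyssier. Topological exodromy with coefficients. arXiv:2211.05004.

\bibitem[Sch]{Sch} J. Sch\"urmann. \emph{Topology of Singular Spaces and Constructible Sheaves}. Birkh\"auser, 2003.

\bibitem[Tr]{Tr} D. Treumann. Exit paths and constructible stacks. \emph{Compositio Math.} \textbf{145} (2009) 1504--1532.

\bibitem[Vy]{Vy} M. Vybornov. Sheaves on triangulated spaces and Koszul duality. arXiv:math/9910150.

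\end{thebibliography}
\end{document}
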